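\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{raylem}{The Ray Lemma}
\newtheorem*{rollelem}{The Rolle Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\m}{\medskip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Non-convex ovals and total curvature of lemniscates]
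{Non-convex Ovals, Inflection Points\\ and the Total Curvature of Lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a lemniscate of degree $n$ separates the zeros of its polynomial, how many of
its ovals can fail to be convex? We answer this question of Goodman (1966) in every
degree: none for $n\le 2$, two for $n=3$, and all $n$ for $n\ge 4$. The ovals can
carry $n(n-1)$ inflection points; for rational lemniscates the exact maximum is
$2n(n-1)$.

The total absolute curvature is much smaller than these numbers suggest. Its
maximum is of order $n\log n$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We begin with the curves of Cassini, $|z^2-1|=c$. For $c<1$ there are two convex
ovals, one around each zero. They meet at the critical point when $c=1$. For
$1<c<2$ there is a single oval, with a waist and four inflection points. In this
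example convexity is lost only after two ovals have merged.

\m

Grunsky asked whether this is always so: if the set $\{|p|\le c\}$ has one
component for each distinct zero of the polynomial $p$, must every component be
convex? The question appears in Erd\H{o}s, Herzog and Piranian \cite{EHP}.
Pommerenke \cite{Pom} found a counterexample with a zero of high multiplicity.
Goodman \cite{Go} found counterexamples of degree four, and asked for the largest
possible number of non-convex components as a function of the degree. (See also
\cite[Problem 1047]{Bl}.)

\m

In this paper we determine that number. We also study two finer measures of
non-convexity, the number of \textit{inflection points} and the \textit{total
absolute curvature}.

A lemniscate of degree $n$ is a real algebraic curve of degree $2n$, so both
quantities are $O(n^2)$. For general real curves the quadratic order is correct in
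both cases; see Klein \cite{Kl} and Ronga \cite{Ro} (inflection points), Risler
\cite{Ri} and Orevkov \cite{Or} (total curvature). Lemniscates, however, depend on
only $O(n)$ parameters. We know of no earlier result giving the order of either
quantity for them. (Their length is studied in \cite{EH}, and their mutual
intersections in \cite{OP}.)

\m

The definitions, and Theorems A to D, are stated in \S\ref{main}.

Theorem A answers Goodman's question. Theorem B shows that the number of
inflection points does grow quadratically. Both come from one construction. Near a
critical point of high order a level curve is close to $2n$ straight rays, and a
small perturbation can bend all the rays back and forth at once.

\m

Theorem C says that, in any lemniscate, most such bends must be slight: the total
curvature is $O(n\log n)$. The same holds for the equipotentials of any $n$ real
charges in the plane. To prove it we count points on polar curves, as in Langevin
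\cite{La}, and apply Rolle's Theorem along these curves, in the manner of
Khovanskii \cite{Kh}. This bounds the curvature of all the levels by the integral of
one explicit function of the zeros and poles of the gradient.

Theorem D shows that the logarithm is really there.

\section{Level Curves of Potentials and the Main Theorems}\label{main}

\begin{defi}
A \textit{potential of degree} $n\ge1$ is a real harmonic function $u$, defined on
$\C$ minus a finite set, such that
$$\varphi:=u_x-iu_y$$
is a rational function of degree $n$.
\end{defi}

We have $du=\re(\varphi\,dz)$. Since $u$ is single-valued, \textit{the residues of
$\varphi$ are real}.

\begin{example}\label{ex}
If $p$ is a polynomial of degree $n$, then $\log|p|$ is a potential of degree at
most $n$. So is $\sum_{j=1}^n m_j\log|z-a_j|$, for distinct points $a_j$ and
non-zero real charges $m_j$. If $f$ is a rational function of degree $n\ge2$, then
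$\log|f|$ and $\re f$ are potentials of degree at most $2n$.
\end{example}

Where $\varphi\ne0$, let $\nu:=\nabla u/|\nabla u|$. The curvature of the level
curves is $\kappa:=\dv\nu$. It is given by
\begin{equation}\label{kappa}
\kappa=|\varphi|\,\re\,(1/\varphi)'=-|\varphi|\,\re\,(g/\varphi),
\qquad g:=\varphi'/\varphi;
\end{equation}
see \S\ref{notes}\,(I). With this sign, a Jordan domain which is a component of
$\{u<c\}$, and has smooth boundary, is convex if and only if $\kappa\ge0$ on its
boundary.

An \textit{inflection point} of a level curve $\Gamma$ is a regular point at which
$\kappa|_\Gamma$ changes sign. The \textit{total curvature} is
$$T(\Gamma):=\int_\Gamma|\kappa|\,ds,$$
the integral being taken over the regular points.

\m

A \textit{rational lemniscate of degree} $n$ is a curve $|f|=c$, where $f$ is
rational of degree $n$ and $c>0$. It is \textit{smooth} if it contains neither
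$\infty$ nor a critical point of $f$. When $f$ is a polynomial we say
\textit{polynomial lemniscate}.

\begin{defi}
Consider the sets $\{|p|\le c\}$, $\deg p=n$, $c>0$, which have as many components
as $p$ has distinct zeros. \textit{Goodman's number} $G(n)$ is the largest number
of non-convex components of such a set.
\end{defi}

\begin{thmA}
We have
$$G(1)=G(2)=0,\qquad G(3)=2,\qquad G(n)=n\ \ \text{for all } n\ge4.$$
\end{thmA}

\begin{thmB}
{\upshape(Compare \cite{Kl}, \cite{Ro}.)} The largest number of inflection points
of a smooth rational lemniscate of degree $n\ge2$ is $2n(n-1)$.

For every $n\ge3$ there is a smooth polynomial lemniscate of degree $n$ having $n$
ovals and at least $n(n-1)$ inflection points.
\end{thmB}

These two theorems are proved in \S\ref{AB}. The next two are proved in
\S\ref{CD}.

\begin{thmC}
There is an absolute constant $C$ such that every level curve $\Gamma$ of a
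potential of degree at most $n$, $n\ge2$, satisfies
$$T(\Gamma)\le C\,n\log n.$$
\end{thmC}

By Example \ref{ex}, and a M\"obius transformation of the target, we obtain the
following.

\begin{cor}
The preimage of any circle or line under a rational function of degree $n\ge2$ has
total curvature $O(n\log n)$.
\end{cor}

\begin{thmD}
There is an absolute constant $c_0>0$ such that, for every $n\ge2$, some polynomial
lemniscate $\Gamma$ of degree $n$ satisfies
$$T(\Gamma)\ge c_0\,n\log n.$$
\end{thmD}

\begin{convention}
We write $X\lesssim Y$ if $X\le CY$ with an absolute constant $C$. The closed disc
with centre $z$ and radius $r$ is $B(z,r)$.
\end{convention}

\section{Bending the Rays at a Critical Point}\label{rays}

Fix $n\ge2$. The curve $\re z^n=0$ consists of $2n$ rays, with directions $\om$,
$\om^n=\pm i$. They come in $n$ opposite pairs $\{\om,-\om\}$. The set
$\re z^n<0$ consists of $n$ sectors. Each has an \textit{axis} $e^{i\psi}$, where
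$e^{in\psi}=-1$, and is bounded by the rays
\begin{equation}\label{sides}
\om_\pm=e^{i(\psi\pm\pi/2n)}.
\end{equation}

Take a non-empty set of exponents, and real numbers,
$$K\subset\{0,1,\dots,2n\}\setminus\{n-1,n\},\qquad
\sigma_k(\om)\ne0\quad(k\in K,\ \om^n=\pm i).$$
For $0<s<1$ put
$$s_k:=s^{(2n-k)^2},\qquad \mathcal A:=\{s^{4n}/2\le|z|\le2\}.$$
The weights $s_k$ make every $k\in K$ a vertex of a Newton polygon. This is the
classical way to attain Descartes' bound.

\begin{raylem}
Fix $s$ sufficiently small. Let $F_\ep=\re z^n+\ep V+O(\ep^2)$ be a real function,
smooth in $(z,\ep)$ near $\mathcal A\times\{0\}$, such that on every ray
$$V(r\om)=\sum_{k\in K}s_k\,\sigma_k(\om)\,r^k.$$

Then, for small $\ep>0$, the curve $F_\ep=0$ in $\mathcal A$ consists of $2n$
disjoint arcs, one near each ray, and $\{F_\ep<0\}\cap\mathcal A$ has one component
near each sector. The arc near $\om$ contains points $z_k$, $k\in K$, lying in the
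order of their indices, such that its curvature at $z_k$, as the boundary of
$\{F_\ep<0\}$, has the sign of $\sigma_k(\om)$.
\end{raylem}

\begin{proof}
The gradient of $\re z^n$ does not vanish on $\mathcal A$, and the rays cross
$\partial\mathcal A$ transversally. This gives the first assertion.

Take orthonormal coordinates $(r,y)$, with $r$ along $\om$, and $y$ in the
direction in which $\re z^n$ increases. On the ray,
$\partial_y\re z^n=nr^{n-1}$. Hence the arc is a graph
$$y=-\ep\,\frac{V(r\om)}{nr^{n-1}}+O(\ep^2),$$
the error being measured in $C^2$, and $\{F_\ep<0\}$ lies below it. Its curvature
is
$$-\frac{y''}{(1+y'^2)^{3/2}}
=\frac{\ep}{nr^{n+1}}\sum_{k\in K}(k-n)(k-n+1)\,s_k\,\sigma_k(\om)\,r^k+O(\ep^2).$$

The factor $(k-n)(k-n+1)$ is positive for $k\in K$. Take $j\in K$ and
$r_j:=s^{2(2n-j)}$. These radii increase with $j$, and
$$s_kr_j^k=s^{(k-j)^2}\,s_jr_j^j.$$
So, if $s$ is small, the sum at $r=r_j$ has the sign of its $j$th term. Now let
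$\ep$ be small.
\end{proof}

We shall use numbers of the form
\begin{equation}\label{sigma}
\sigma_k(\om)=\re(\beta_k\om^k),\qquad|\beta_k|=1,
\end{equation}
always choosing $\beta_k$ so that none of them is zero. Then
$\sigma_k(-\om)=(-1)^k\sigma_k(\om)$. Looking at the $n$ opposite pairs, we see that
\begin{equation}\label{odd}
k-l\ \text{odd}\ \Longrightarrow\
\sigma_k(\om)\sigma_l(\om)<0\ \text{ for exactly $n$ rays }\om.
\end{equation}

Let us apply this to polynomials. Take $n\ge3$, $\beta_0=1$, and
\begin{equation}\label{p}
p(z):=1+\ep z^n+\ep^2b(z),\qquad b(z):=\sum_{k=0}^{n-2}s_k\beta_kz^k.
\end{equation}
Then
$$\frac{|p|^2-1}{2\ep}=\re z^n+\ep\Bigl(\re b+\tfrac12|z|^{2n}\Bigr)+O(\ep^2).$$
The Ray Lemma applies with $K=\{0,\dots,n-2,2n\}$. Here $\sigma_k$ is given by
(\ref{sigma}) for $k\le n-2$, and $\sigma_{2n}=1/2$.

\begin{lem}\label{ovals}
For small $\ep>0$ the lemniscate $|p|=1$ is smooth and has $n$ ovals, each
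surrounding one simple zero. The ovals correspond bijectively to the sectors, and
each contains the two arcs near the rays {\upshape(\ref{sides})} of its sector.
\end{lem}

\begin{proof}
The critical points satisfy $nz^{n-1}+\ep b'(z)=0$, so they tend to $0$ with $\ep$.
The critical values are
$$1+\ep^2\bigl(b(z)-zb'(z)/n\bigr)=1+\ep^2\bigl(s_0+o(1)\bigr).$$
They lie outside the closed unit disc. Hence $\{|p|\le1\}$ consists of $n$ disjoint
smooth discs, each containing one simple zero.

Consider the segment $z=re^{i\psi}$, $1\le r\le\ep^{-1/n}$, of an axis. On it
$p=1-\ep r^n+O(\ep^2r^n)$, so $|p|<1$. Moreover $p(\ep^{-1/n}z)\to1+z^n$ locally
uniformly. Hence the far end of the segment is joined, within $\{|p|<1\}$, to a
zero $\ep^{-1/n}(e^{i\psi}+o(1))$ of $p$. Different sectors are thus joined to
different zeros.
\end{proof}

\section{Proofs of Theorems A and B}\label{AB}

\textit{We first prove Theorem A.} Clearly $G(n)\le n$.

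\m

Let $n\ge3$, and take $p$ as in (\ref{p}). By Lemma \ref{ovals} and the Ray Lemma,
the oval of a sector is non-convex as soon as one of the numbers
$\sigma_k(\om_\pm)$ is negative.

The two unit vectors $\beta_{n-2}\,\om_\pm^{n-2}$ make angles $\pm(\pi/2-\pi/n)$
with
$$\gamma(\psi):=\beta_{n-2}\,e^{i(n-2)\psi}=-\beta_{n-2}\,e^{-2i\psi}.$$
Both have positive real part only if $|\arg\gamma(\psi)|<\pi/n$. Call the sector
\textit{exceptional} in that case.

If $n$ is even, the distinct values of $\gamma(\psi)$ are spaced $4\pi/n$ apart. We
can choose $\beta_{n-2}$ so that no sector is exceptional.

If $n$ is odd, the $n$ values are distinct and spaced $2\pi/n$ apart, so at most one
sector is exceptional. This gives $G(3)\ge2$. For $n\ge5$ the coefficient $\beta_1$
is still free, and we choose it so that $\sigma_1(\om_+)<0$ on the exceptional
sector.

Hence $G(n)=n$ for all $n\ge4$.

\m

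It remains to prove the upper bounds for $n\le3$. If $p$ has only one distinct zero,
$\{|p|\le c\}$ is a disc. If $n=3$ and $p$ has two distinct zeros, there are only two
components. So assume that $n\in\{2,3\}$ and that there are $n$ components.

After affine changes of source and target,
$$p=P-w_0,\qquad P\in\{z^2,\ z^3,\ z^3-3z\}.$$
Every component is mapped by $P$ onto $D:=B(w_0,c)$. Hence $D$ contains no critical
value of $P$.

Let $z=\chi(w)$ be a branch of $P^{-1}$ on $D$, and $h:=\chi''/\chi'$. Then
$(p/p')'=1+(w-w_0)h(w)$. Suppose that
\begin{equation}\label{st}
h(w)=\int\frac{d\mu(t)}{t-w},
\end{equation}
where $\mu$ is a positive measure of mass at most $1$, supported outside $D$. For
$w\in D$ and $t\notin D$ we have $\re\frac{w-w_0}{w-t}<\frac12$. Hence
$\re(p/p')'\ge\frac12$, and $\chi(D)$ is convex by (\ref{kappa}).

If $P=z^n$, then (\ref{st}) holds for every branch, with $\mu=(1-1/n)\delta_0$. In
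particular $G(2)=0$.

\m

Let $P=z^3-3z$, with critical values $\pm2$. By symmetry we can assume
$\re w_0\le0$. Then $D$ misses $[2,\infty)$, since $2$ is the point of this ray
nearest to $w_0$.

We have $\im P=y(3x^2-y^2-3)$. So $P$ maps the region $\{x<0,\ 3x^2-y^2>3\}$
conformally onto $\C\setminus[2,\infty)$, upper half onto upper half. Let $\chi$ be
the inverse. With $z=\chi(w)$,
$$1+(w-2)h(w)=\Bigl(\frac{P-2}{P'}\Bigr)'=\frac13+\frac{2}{3(z-1)^2}.$$

The right-hand side is $\frac12+O(|w-2|^{1/2})$ near $w=2$, and tends to $\frac13$ at
infinity. Its imaginary part is positive when $\re z<0$, $\im z>0$. Cauchy's
formula in the slit plane therefore gives (\ref{st}), with
$$\mu=\tfrac12\delta_2+\tfrac1\pi\im h(t+i0)\,\mathbf 1_{(2,\infty)}\,dt\ \ge0.$$
The mass of $\mu$ is $-\lim_{w\to-\infty}wh(w)=\frac23$. Thus $\chi(D)$ is convex,
and $G(3)\le2$. Theorem A is proved.

\m

\textit{Next we prove Theorem B.} Take $p$ as in (\ref{p}). By (\ref{odd}), each of
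the $n-2$ pairs $(k,k+1)$, $0\le k\le n-3$, gives a change of sign of the curvature
on $n$ arcs. Replacing $\beta_{n-2}$ by $-\beta_{n-2}$ if necessary, we have
$\sigma_{n-2}<0<\sigma_{2n}$ on at least $n$ rays. In all there are at least
$n(n-1)$ inflection points.

\m

For rational lemniscates take $K=\{0,\dots,2n\}\setminus\{n-1,n\}$, with
(\ref{sigma}) for all $k\in K$, and
$$Q(z):=\Bigl(z^n+\ep\sum_{k=0}^{n-2}s_k\beta_kz^k\Bigr)\Big/
\Bigl(1-\ep\sum_{k=n+1}^{2n}s_k\beta_kz^{k-n}\Bigr).$$
For small $\ep>0$ this has degree $n$, and the Ray Lemma applies to $F_\ep=\re Q$.
There are $2n-2$ pairs of consecutive elements in $K$, each with odd difference. By
(\ref{odd}) we get $2n(n-1)$ changes of sign.

The curve $\re Q=0$ is the lemniscate $|f|=1$, $f:=(1+Q)/(1-Q)$. The changes of sign
persist on nearby levels, and almost all of these are smooth.

\m

For the upper bound we use Klein's formula, in the general form due to Schuh (see
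\cite{Vi}, \cite{Wa}). Let $X$ be a reduced real projective plane curve of degree
$d$, containing no line, with dual curve $X^*$ of degree $d^*$. Then
\begin{equation}\label{klein}
d^*-d=\sum_{x\in X^*(\R)}(m_x-r_x)-\sum_{x\in X(\R)}(m_x-r_x),
\end{equation}
where $m_x$ is the multiplicity at $x$, and $r_x$ the number of real branches.

Let $|f|=c$ be smooth, with $f=f_1/f_2$ in lowest terms. As in \cite{OP}, we use the
coordinates $z=x+iy$, $w=x-iy$, and let $X$ be the projective closure of
$$\Phi(z,w):=f_1(z)\bar f_1(w)-c^2f_2(z)\bar f_2(w)=0,$$
the bar denoting conjugation of the coefficients. This is the fibre product of the
non-constant maps $f$ and $c^2/\bar f$, so it is reduced. It has bidegree $(n,n)$, and
the coefficient of $z^nw^n$ is non-zero because $|f(\infty)|\ne c$. Hence $d=2n$,
and $X$ has no real point at infinity.

All real points of $X$ are non-singular, so the last sum in (\ref{klein}) vanishes.
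A line in $X$ would have a real point. As that point is non-singular, the line would
be real, and would have a real point at infinity. So $X$ contains no line.

The tangents through a generic point $(z_0,w_0)$ touch $X$ where
$$(z-z_0)\Phi_z+(w-w_0)\Phi_w=0.$$
This equation has bidegree at most $(n,n)$, whence $d^*\le2n^2$. Each inflection
point gives a real branch of $X^*$ of multiplicity at least $2$. By (\ref{klein})
there are at most $2n^2-2n$ of them. Theorem B is proved.

\section{Polar Curves and the Spread Function}\label{polar}

Let $u$ be a potential of degree at most $n$, and $\Gamma=\{u=c\}$. List the zeros
and poles of $\varphi$ in $\C$, with multiplicity, as $a_1,\dots,a_N$, where
$1\le N\le2n$. Let $S$ be the set of these points. Then
$$g(z)=\sum_{i=1}^N\frac{e_i}{z-a_i},\qquad e_i=\pm1.$$

The \textit{polar curves} and the \textit{inflection set} are the following subsets
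of $\C\setminus S$:
$$P_\theta:=\{\arg\varphi\equiv\theta\bmod\pi\},\qquad
I:=\{\re(g/\varphi)=0\}.$$
For a Borel set $E\subset\C$ put
$$\Var(E):=\int_0^\pi\#(E\cap P_\theta)\,d\theta.$$
This is countably subadditive. If $E$ lies on a smooth curve in $\C\setminus S$, the
area formula gives
\begin{equation}\label{var}
\Var(E)=\int_E|d\arg\varphi|=\int_E|\im(g\,dz)|.
\end{equation}
In particular, $T(\Gamma)=\Var(\Gamma)$.

\begin{rollelem}
Let $\{B_j\}$ be a countable family of closed discs in $\C\setminus S$. Then
$$T(\Gamma)\le2\pi n+\Var\Bigl(I\setminus\bigcup_jB_j\Bigr)
+\sum_j\bigl[\Var(\partial B_j)+\Var(\Gamma\cap B_j)\bigr].$$
\end{rollelem}

\begin{proof}
We can assume that the right-hand side is finite. For almost every $\theta$, the set
$P_\theta$ consists of at most $2n$ disjoint smooth open arcs, each mapped bijectively
by $\varphi$ onto a ray, and meets $\bigcup\partial B_j$ in a finite number
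$l(\theta)$ of points. Cut it at these points. We get at most $2n+l(\theta)$ arcs,
each lying in some $B_j$ or missing them all.

The vector $1/g$ is tangent to $P_\theta$, and $du(1/g)=\re(\varphi/g)$. By Rolle's
Theorem, between two points of $\Gamma$ on one arc there is a point of $I$. Hence
$$\#(\Gamma\cap P_\theta)\le2n+l(\theta)
+\#\Bigl(P_\theta\cap I\setminus\bigcup B_j\Bigr)
+\sum_j\#(\Gamma\cap B_j\cap P_\theta).$$
Now integrate over $\theta$.
\end{proof}

If $S$ is a single point, then $(1/g)'$ is a real constant. The next function
measures how far $S$, seen from $z$, is from being a single point.

\begin{defi}
For $z\notin S$ write $w_i:=1/|z-a_i|$. The \textit{spread function} is
$$W(z):=\min_{1\le j\le N}\Lambda_j(z),\qquad
\Lambda_j(z):=\sum_{i=1}^N|a_i-a_j|\,w_i^2\,w_j.$$
\end{defi}

Put $d(z):=\dist(z,S)$. On $B(z_0,d(z_0)/2)$ each $w_i$ differs from its value at
the centre by a factor of at most $2$. Hence
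\begin{equation}\label{slow}
W(z_0)/8\le W(z)\le8W(z_0),\qquad z\in B(z_0,d(z_0)/2).
\end{equation}

\begin{lem}\label{point}
On $\C\setminus S$ we have
$$|g'|\le W+\frac{|g|}{d},\qquad\text{and, where $g\ne0$,}\qquad
|g|^2\,\bigl|\im(1/g)'\bigr|\le2W.$$
\end{lem}

\begin{proof}
Take $j$ with $\Lambda_j(z)=W(z)$, and let
$$R:=g'+\frac{g}{z-a_j}=\sum_i\frac{e_i(a_j-a_i)}{(z-a_i)^2(z-a_j)}.$$
Then $|R|\le W$, which gives the first inequality. Next,
$$-|g|^2(1/g)'=g'\,\frac{\bar g}{g}=R\,\frac{\bar g}{g}-\frac{\bar g}{z-a_j}.$$
The sine of the angle between $z-a_i$ and $z-a_j$ is at most $|a_i-a_j|w_i$ in
absolute value. Therefore
$$\Bigl|\im\frac{\bar g}{z-a_j}\Bigr|\le\sum_iw_iw_j\cdot|a_i-a_j|w_i=W,$$
and the second inequality follows.
\end{proof}

\begin{lem}\label{int}
We have
$$\int_\C W\,dA\le36\pi N\log N.$$
\end{lem}

\begin{proof}
Let $M:=\sum_jw_j$. A minimum is at most a weighted mean, so by symmetry
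$$W\le\sum_j\frac{w_j}{M}\Lambda_j
=\frac1M\sum_{i,j}|a_i-a_j|w_i^2w_j^2
\le\frac2M\sum_iw_i^2\sum_{j:\,w_j\le w_i}|a_i-a_j|w_j^2.$$

Fix $i$. Write $r:=|z-a_i|$, $\ell_j:=|a_i-a_j|$, and
$$m(r):=\sum_j\frac{r}{r+\ell_j},\qquad m'(r)=\sum_j\frac{\ell_j}{(r+\ell_j)^2}.$$
We always have $w_j\ge1/(r+\ell_j)$, so $M\ge m(r)/r$. If $w_j\le w_i$, then
$w_j\le3/(r+\ell_j)$. The contribution of the index $i$ is therefore at most
$18\,m'(r)/(r\,m(r))$.

Since $m$ increases from $m(0+)\ge1$ to $N$, the integral of this over $\C$ is at
most $36\pi\log N$.
\end{proof}

\section{Proofs of Theorems C and D}\label{CD}

We keep the notation of \S\ref{polar}. There are two ways to estimate the
contribution of a disc, according as the gradient turns slowly or quickly in it.

\begin{lem}\label{two}
Let $B\subset\C\setminus S$ be a closed disc of radius $r$.
\begin{enumerate}
\item If $|g|\le G$ on $B$, then
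$$\Var(\partial B)+\Var(\Gamma\cap B)\lesssim rG\,(1+rG).$$
\item If $g\ne0$ and $|g-g'/g-A|\le|A|/2$ on $B$, for a constant $A\ne0$, then
$$\Var(I\cap B)\lesssim r\,\bigl(r+|A|^{-1}\bigr)\sup_BW.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (\ref{kappa}), $|\dv\nu|\le G$. The Divergence Theorem on $\{u<c\}\cap B$ shows
that the length of $\Gamma$ in the interior of $B$ is at most $2\pi r+\pi r^2G$. Now
use (\ref{var}).

\m

(2) Take a branch $\Psi$ of $\log(\varphi/g)$ on $B$, and put $H:=(1/g)'$. Then
$$\Psi'=g-g'/g=g(1+H),\qquad I\cap B=\{\im\Psi\equiv\pi/2\bmod\pi\}.$$
Since $B$ is convex, $\Psi$ multiplies distances by factors between $|A|/2$ and
$3|A|/2$. So $\Psi(B)$ meets at most $1+r|A|$ of these horizontal lines, and the
preimage of each has length at most $6r$.

Along $I$ the form $\Psi'dz$ is real. Hence, by Lemma \ref{point},
$$|\im(g\,dz)|=\Bigl|\im\frac1{1+H}\Bigr|\,|\Psi'|\,ds
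=\frac{|g|^2|\im H|}{|\Psi'|}\,ds\le\frac{4W}{|A|}\,ds.$$
The estimate follows from (\ref{var}).
\end{proof}

\begin{lem}\label{disc}
Every $z_0\notin S$ is the centre of a disc $B$, of radius $0<r\le d(z_0)/4$, which
satisfies one of the inequalities
\begin{align}
\Var(\partial B)+\Var(\Gamma\cap B)&\lesssim r^2W(z_0),\label{first}\\
\Var(I\cap B)&\lesssim r^2W(z_0).\label{second}
\end{align}
\end{lem}

\begin{proof}
Write $d_0$, $W_0$, $g_0$ for the values at $z_0$. We use a small absolute constant
$\eta$, fixed in Case I, and then a large absolute constant $L$, fixed in Case III.

\m

\textit{Case I}: $d_0^2W_0<\eta$.

Take $j$ with $\Lambda_j(z_0)=W_0$, and put $a:=a_j$, $\rho:=|z_0-a|$,
$\ell_i:=|a_i-a|$. If $a_i$ is nearest to $z_0$, its term in $\Lambda_j$ shows that
$\ell_i<\eta\rho$. Hence $(1-\eta)\rho\le d_0\le\rho$. Since
$w_i\ge1/(\rho+\ell_i)$ for all $i$,
$$E:=\sum_i\min\Bigl(\frac{\ell_i}\rho,\frac\rho{\ell_i}\Bigr)
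\le4\sum_i\frac{\ell_i\rho}{(\rho+\ell_i)^2}\le4\rho^2W_0\le8\eta.$$

Thus every $\ell_i$ is at most $8\eta\rho$ or at least $\rho/8\eta$. On the annulus
$\rho/4\le|z-a|\le4\rho$, the quotient $(z-a)/(z-a_i)$ is $1+O(\ell_i/\rho)$ in the
first case and $O(\rho/\ell_i)$ in the second. So on this annulus
\begin{equation}\label{k}
(z-a)\,g(z)=k+O(E),\qquad k:=\sum_{\ell_i<\rho}e_i\in\mathbb Z,
\end{equation}
with absolute constants. Take $r:=d_0/100$.

\m

If $k=0$, then $r|g|\lesssim E$ on $B$. As $E\le1$ and $E\lesssim r^2W_0$,
Lemma \ref{two}\,(1) gives (\ref{first}).

\m

If $k=-1$, the logarithmic derivative of $(z-a)\varphi$ is $O(E/\rho)$. Hence
$(z-a)\varphi=\lambda(1+O(E))$ on the annulus, with a constant $\lambda\ne0$. The mean
of $(z-a)\varphi$ over $|z-a|=\rho$ is a sum of residues of $\varphi$, so it is real.
Therefore $\arg\lambda\equiv O(E)\bmod\pi$, and
$$g/\varphi=-\lambda^{-1}(1+O(E))$$
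has non-zero real part when $\eta$ is small. Thus $I\cap B=\emptyset$, and
(\ref{second}) holds.

\m

If $k\ne0,-1$, then $g\ne0$ on $B$. By (\ref{k}) and Cauchy's estimate,
$$(z-a)(g-g'/g)=k+1+O(E)\quad\text{on }B.$$
For small $\eta$, Lemma \ref{two}\,(2) applies with $A=(k+1)/(z_0-a)$. Here
$|A|^{-1}\lesssim r$, so (\ref{second}) follows from (\ref{slow}).

\m

From now on $d_0^2W_0\ge\eta$. Let $B=B(z_0,r)$, $r\le d_0/4$, and $G:=\sup_B|g|$. By
Lemma \ref{point} and (\ref{slow}),
\begin{equation}\label{G}
\sup_B|g'|\le8W_0+2G/d_0,\qquad\text{whence}\qquad G\le2|g_0|+16rW_0.
\end{equation}

\textit{Case II}: $d_0^2W_0\ge\eta$ and $|g_0|\le L\sqrt{W_0}$.

Take $r:=\frac14\sqrt{\eta/W_0}$. Then $rG\lesssim1$ by (\ref{G}), and
$r^2W_0=\eta/16$. Lemma \ref{two}\,(1) gives (\ref{first}).

\m

\textit{Case III}: $d_0^2W_0\ge\eta$ and $|g_0|>L\sqrt{W_0}$.

Take $r:=\frac1{100}\min(d_0,|g_0|/W_0)$. Then
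$$r|g_0|\ge\tfrac1{100}\min(L\sqrt\eta,\,L^2)\ge1,$$
provided $L$ is large. By (\ref{G}) we have $G\le3|g_0|$, and on $B$
$$|g'|\le\frac{|g_0|}{7r},\qquad|g-g_0|\le\frac{|g_0|}7,\qquad
\Bigl|\frac{g'}g\Bigr|\le\frac1{6r}\le\frac{|g_0|}6.$$
So Lemma \ref{two}\,(2) applies with $A=g_0$. With (\ref{slow}) it gives
(\ref{second}).
\end{proof}

\textit{We can now prove Theorem C.} For $l\in\mathbb Z$ the set
$$X_l:=\{z\,:\,2^l\le d(z)\le2^{l+1}\}$$
is compact. By the finite Vitali covering lemma, it is covered by finitely many
discs $B$ of Lemma \ref{disc}, centred in $X_l$, such that the concentric discs
$\frac13B$ have disjoint interiors.

These discs lie in $\{2^{l-1}\le d\le2^{l+2}\}$. Taking all $l$ together, we get a
countable cover of $\C\setminus S$ in which the discs $\frac13B$ overlap at most four
times, almost everywhere. By (\ref{slow}),
$$\sum_Br^2W(z_0)\lesssim\sum_B\int_{\frac13B}W\,dA\lesssim\int_\C W\,dA.$$

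Apply the Rolle Lemma to those discs which satisfy (\ref{first}). The part of $I$
outside them is covered by discs satisfying (\ref{second}). Hence, by Lemma
\ref{int},
$$T(\Gamma)\lesssim n+\int_\C W\,dA\lesssim n+N\log N\lesssim n\log n.$$
Theorem C is proved.

\m

\textit{Next we prove Theorem D.} Take $m\ge1$ with $2^m\le n<2^{m+1}$, a small
absolute constant $t>0$, and
$$q(z):=\prod_{\tau\in\{\pm1\}^m}\Bigl(z-\sum_{i=0}^{m-1}\tau_it^i\Bigr),
\qquad\xi:=q'/q.$$

The curves $Z_\beta:=\{\re(e^{i\beta}q)=0\}$, $0\le\beta<\pi$, are the level curves of
$\arg q$ modulo $\pi$. The gradient of $\arg q$ has length $|\xi|$. Formula
(\ref{kappa}) is local, and applies with $\varphi=-i\xi$. By the coarea formula,
\begin{equation}\label{co}
\int_0^\pi T(Z_\beta)\,d\beta=\int_\C|\xi|^2\,\bigl|\im(1/\xi)'\bigr|\,dA.
\end{equation}

Fix $j$, $0\le j<m$, and signs $\tau_0,\dots,\tau_{j-1}$. Let
$x:=\sum_{i<j}\tau_it^i$, and write
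$$z=x+t^j\zeta,\qquad\zeta\in B(1+i,3/4).$$
Among the zeros of $q$ whose first $j$ signs are the given ones, $2^{m-j-1}$ lie at
$\zeta=1+O(t)$, and as many at $\zeta=-1+O(t)$. For $l<j$, there are $2^{m-l-1}$
zeros whose signs first differ at the index $l$; their distance from $z$ is at least
$t^l$. Since $\sum_{l<j}(2t)^{j-l}=O(t)$, we get
$$2^{-(m-j-1)}\,t^j\,\xi(z)=\xi_0(\zeta)+O(t),\qquad
\xi_0(\zeta):=\frac1{\zeta-1}+\frac1{\zeta+1},$$
uniformly in $m$, $j$ and the signs.

On $U:=B(1+i,1/2)$ the derivatives are also $O(t)$-close. There $\xi_0\ne0$, and
$(1/\xi_0)'=\frac12(1+\zeta^{-2})$ has non-zero imaginary part. So, for small $t$,
the disc $x+t^jU$ contributes at least $c_12^{m-j}$ to (\ref{co}), where $c_1>0$ is
absolute.

There are $2^j$ such discs for each $j$, and all the discs are disjoint. Hence
$T(Z_\beta)\ge c_1m2^m/\pi$ for some $\beta$.

\m

Finally, let $p:=1+\ep e^{i\beta}q+\ep^2z^n$, which has degree $n$ for small $\ep>0$. As
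$\ep\to0$,
$$(|p|^2-1)/2\ep\longrightarrow\re(e^{i\beta}q)$$
with all derivatives, uniformly on compact sets. Any finite family of disjoint
compact regular arcs of $Z_\beta$ is therefore a $C^2$ limit of disjoint arcs of the
lemniscate $\Gamma=\{|p|=1\}$. For small $\ep$ we get
$T(\Gamma)\ge c_1m2^m/2\pi$. This proves Theorem D.

\section{Notes}\label{notes}

(\textbf{I}) Here is a proof of the classical formula (\ref{kappa}). Let
$\theta:=\arg\varphi$. As a complex number $\nabla u=\bar\varphi$, so
$\nu=e^{-i\theta}=|\varphi|/\varphi$. Since $\partial\theta/\partial z=g/2i$,
$$\dv\nu=2\re\frac{\partial\nu}{\partial z}=-\re(g\nu)=-|\varphi|\re(g/\varphi).$$
Along the unit tangent $i\nu$ we have $d\theta(i\nu)=\im(ig\nu)=-\kappa$. This is the
identity $|\kappa|\,ds=|d\arg\varphi|$ used in \S\ref{polar}.

\m

(\textbf{II}) The inflection points in Theorem B can be spread over all the ovals.
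In (\ref{p}) choose $\beta_1,\dots,\beta_{n-2}$ independently and uniformly on the unit
circle. For a fixed ray, the number of changes of sign in
$\sigma_0,\dots,\sigma_{n-2}$ is binomial, with parameters $n-2$ and $1/2$. Apply
Hoeffding's inequality to each of the $2n$ rays. We obtain a lemniscate
\textit{each} of whose $n$ ovals has at least $n-O(\sqrt{n\log n})$ inflection points.

\m

(\textbf{III}) Two constants are left undetermined. For polynomial lemniscates,
Theorem B places the largest number of inflection points between $n(n-1)$ and
$2n(n-1)$. The upper value is attained for $n=2$, by Cassini's curves; we do not
know the maximum in general. Likewise, Theorems C and D give the order of the
largest total curvature, but not its asymptotic constant.

\end{document}
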